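\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Compactness in the relativistic mean-field model]
{A short proof of the compactness criterion for the relativistic
mean-field model of the nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the static relativistic mean-field model of the nucleus, a ground state
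minimizes the energy among the states that lie in the positive spectral
subspace of their own Dirac operator. Rota Nodari proved that, at weak
coupling, all minimizing sequences are compact up to translations exactly when
the strict subadditivity inequalities hold. We give a short proof of this
theorem. The spectral constraint is enforced by a single contraction, which
leaves the Gram matrix of the orbitals unchanged, and the rest is a weak-limit
argument. The smallness condition on the couplings becomes explicit and does
not involve the masses.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short and self-contained proof of the theorem of
S.~Rota Nodari \cite{RN} on the ground states of the static relativistic
mean-field equations, for a $\sigma$ meson with no nonlinear self-coupling.

The model describes $Z$ protons and $N$ neutrons, $A=Z+N\ge1$, which move in
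the classical fields of the $\sigma$, $\omega$ and $\rho$ mesons and of the
photon. Vacuum polarization is ignored. We refer to \cite{Ring} for the physics
and to \cite{RN} for the passage from the Lagrangian to the equations below.

A state is a family of orbitals
$\Psi=(\psi_1,\dots,\psi_A)\in\cH:=L^2(\R^3,\C^4)^A$. The first $Z$ orbitals
are protons and the others are neutrons. We write $\langle\cdot,\cdot\rangle$
and $\|\cdot\|$ for the scalar product and the norm of $\cH$, and $\|\cdot\|_q$
for the $L^q$ norm. The free Dirac operator
$H_0=-i\boldsymbol\alpha\cdot\nabla+\beta m_b$, with $m_b>0$, acts on each
orbital and satisfies $H_0^2=-\Delta+m_b^2$. Its domain is $H^1$ and its form
domain is
\[
E:=H^{1/2}(\R^3,\C^4)^A,\qquad \|\Psi\|_E:=\big\||H_0|^{1/2}\Psi\big\|.
\]

Let $\tau$ multiply the proton orbitals by $1$ and the neutron orbitals by
$-1$. The four interactions are given by the Hermitian matrices
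\[
M_\sigma=\beta,\qquad M_\omega=1,\qquad M_\rho=\tau,\qquad
M_c=\tfrac12(1+\tau)
\]
on $\C^{4A}$ and, with meson masses $m_\sigma,m_\omega,m_\rho\ge0$, by the
kernels
\[
w_\sigma=-\frac{g_\sigma^2\exp(-m_\sigma|x|)}{4\pi|x|},\qquad
w_a=\frac{g_a^2\exp(-m_a|x|)}{4\pi|x|}\quad(a=\omega,\rho),\qquad
w_c=\frac{e^2}{4\pi|x|}.
\]
The functions $\Psi^*M_a\Psi$ are the densities called $\rho_s$, $\rho_0$,
$\rho_{00}$ and $\rho_0^c$ in \cite{RN}. The mean-field operator and the energy
are
\begin{gather*}
H_\Psi=H_0+V_\Psi,\qquad V_\Psi=\sum_a\big(w_a\star\Psi^*M_a\Psi\big)M_a,\\
\cE(\Psi)=\langle\Psi,H_0\Psi\rangle+\tfrac12\langle\Psi,V_\Psi\Psi\rangle
\qquad(\Psi\in E).
\end{gather*}
Thus $H_\Psi$ acts as one operator $H_{p,\Psi}$ on every proton orbital and as
another, $H_{n,\Psi}$, on every neutron orbital. The relativistic mean-field
equations read
\begin{equation}\label{eq:RMF}
H_{p,\Psi}\psi_j=\varepsilon_j\psi_j\quad(j\le Z),\qquad
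H_{n,\Psi}\psi_j=\varepsilon_j\psi_j\quad(j>Z).
\end{equation}

Let $G(\Psi)$ be the $A\times A$ matrix whose entry $(i,j)$ is
$\int\psi_i^*\psi_j$ if $i$ and $j$ belong to the same species, and $0$
otherwise. Let $\Lambda_\Psi^+$ and $\Lambda_\Psi^-$ be the positive and
negative spectral projectors of $H_\Psi$. The energy is unbounded below on
$\{G(\Psi)=1\}$. Following an idea of Esteban and S\'er\'e \cite{ES}, one
therefore requires the orbitals to be orthogonal to their own Dirac sea. For
$\lambda\in[0,1]^A$, set
\[
\cM(\lambda)=\big\{\Psi\in E:\ G(\Psi)=\diag(\lambda),\
\Lambda^-_\Psi\Psi=0\big\},\qquad
I(\lambda)=\inf_{\cM(\lambda)}\cE .
\]
With $\one=(1,\dots,1)$, the ground state problem is
\begin{equation}\label{eq:min}
I:=I(\one)=\inf_{\cM(\one)}\cE .
\end{equation}

Throughout the paper we assume that
\begin{equation}\label{eq:small}
\big(g_\sigma^2+g_\omega^2+g_\rho^2+e^2\big)\,A\le1 .
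\end{equation}
The next two statements are Theorems 1.1 and 1.2 of \cite{RN}, with
\eqref{eq:small} in place of an unspecified smallness assumption.

\begin{thm}\label{th:EL}
Assume \eqref{eq:small}. After a unitary change of the orbitals of each
species, any minimizer of \eqref{eq:min} solves \eqref{eq:RMF} with
$\varepsilon_j>0$.
\end{thm}

The main result is the following.

\begin{thm}\label{th:main}
Assume \eqref{eq:small}. All the minimizing sequences of \eqref{eq:min} are
relatively compact in $E$ up to translations if and only if
\begin{equation}\label{eq:bind}
I<I(\lambda)+I(\one-\lambda)\qquad
\text{for all }\lambda\in[0,1]^A\text{ with }0<\sum_{j=1}^A\lambda_j<A .
\end{equation}
In particular, $I$ is attained when \eqref{eq:bind} holds.
\end{thm}

Condition \eqref{eq:small} is not meant to be sharp. It does not involve the
masses, so the attraction may have arbitrarily long range. As in \cite{RN}, we
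do not decide for which parameters \eqref{eq:bind} holds.

To our knowledge, the only earlier proof of Theorem \ref{th:main} is the one in
\cite{RN}. It applies the concentration-compactness lemma of Lions
\cite{Lions}, cuts a minimizing sequence in space, and estimates the
commutators of the cut-offs with resolvents and spectral projectors. It then
restores the constraint by the implicit function theorem, with the couplings as
parameters. We keep from \cite{RN} the plan of correcting approximately
admissible states, and the resolvent formula for the projectors, but we use
none of its lemmas. There are two simplifications.

First, we restore the constraint with the classical operator of Sz.-Nagy and
Kato \cite[Chapter I, \S\S4.6 and 6.8]{Kato} that intertwines two nearby
projectors. This operator is isometric, so the Gram matrix is preserved
automatically, and self-consistency becomes a contraction on a fixed ball of
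$L^2$. Fixed-point methods for self-consistent Dirac projectors appear in
\cite{HLS,HS}. The closest construction is S\'er\'e's retraction for the
Dirac--Fock model \cite{Sere}, which also rests on Lipschitz bounds for the
projectors. That retraction iterates
$\gamma\mapsto\Lambda^+_\gamma\gamma\Lambda^+_\gamma$ on density matrices. It
may lower the occupation numbers, whereas $I(\lambda)$ prescribes them.

Second, we do not cut the minimizing sequence. We subtract its weak limit, in
the manner of Brezis and Lieb \cite{BL}, and one trilinear estimate shows that
both the energy and the constraint split. The same splitting lemma gives both
implications of Theorem \ref{th:main}.

Section \ref{sec:pot} contains the estimates on $V_\Psi$ and
$\Lambda^\pm_\Psi$. Theorem \ref{th:main} is proved in Section \ref{sec:proof}
and Theorem \ref{th:EL} in Section \ref{sec:EL}. The contraction argument is in
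the appendix.

\section{Properties of the potential and of the projectors}\label{sec:pot}

We fix
\[
\kappa=\frac{g_\sigma^2+g_\omega^2+g_\rho^2+e^2}{4\pi},\qquad
r^2=\frac{\pi A}{3},\qquad \cB=\{\Psi\in\cH:\|\Psi\|\le r\},\qquad
q=\frac{18}{7}.
\]
Then $r^2>A$, and \eqref{eq:small} gives $\kappa r^2\le\frac1{12}$. Since
$2<q<3$, the Sobolev embedding $E\subset L^q$ is continuous and, by Rellich's
theorem, locally compact. The letter $C$ denotes constants that may depend on
the parameters of the model and on bounds in $E$ for the sequences under
consideration.

Define the symmetric real-bilinear map
$V(X,Y)=\sum_a\big(w_a\star\Re X^*M_aY\big)M_a$. Then $V_\Psi=V(\Psi,\Psi)$ and
\begin{equation}\label{eq:diff}
V_\Psi-V_\Phi=V(\Psi-\Phi,\Psi+\Phi).
\end{equation}

\begin{lem}\label{lem:V}
Whenever the right-hand sides are finite,
\begin{align}
\|V(X,Y)u\|&\le2\kappa\,\|X\|\,\|Y\|\,\|H_0u\|,\label{eq:hardy}\\
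\|V(X,Y)u\|&\le C\,\|X\|_q\|Y\|_q\|u\|_q.\label{eq:hls}
\end{align}
Moreover, let $X^k$, $Y^k$, $u^k$ be three bounded sequences in $E$. If one of
them is constant and another tends weakly to $0$, then
$\|V(X^k,Y^k)u^k\|\to0$.
\end{lem}

\begin{proof}
The matrices $M_a$ have norm at most $1$, so
\begin{equation}\label{eq:point}
|V(X,Y)u|(x)\le\kappa\int\frac{|X(y)|\,|Y(y)|\,|u(x)|}{|x-y|}\,dy .
\end{equation}
Minkowski's inequality and Hardy's inequality
$\big\|u/|\cdot-y|\big\|\le2\|\nabla u\|$ give \eqref{eq:hardy}. H\"older's
inequality and the Hardy--Littlewood--Sobolev inequality
$\big\||\cdot|^{-1}\star h\big\|_9\le C\|h\|_{9/7}$ give \eqref{eq:hls}.

For the last assertion, call $S$ the constant sequence and $T^k$ the weakly
null one, and let $L>0$. By \eqref{eq:hls}, replacing $S$ by $S\,1_{|x|\le L}$
costs at most $C\|S\,1_{|x|>L}\|_q$. By \eqref{eq:hls} and Rellich's theorem,
replacing $T^k$ by $T^k1_{|x|>2L}$ then costs $o(1)$. After these replacements
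the integrand in \eqref{eq:point} vanishes for $|x-y|<L$, so what remains has
norm at most $\kappa L^{-1}\|X^k\|\|Y^k\|\|u^k\|$. Let $k\to\infty$ and then
$L\to\infty$.
\end{proof}

By \eqref{eq:hls}, $\cE$ is a continuous polynomial on $E$. In particular it is
Lipschitz on bounded sets.

\begin{lem}\label{lem:H}
Let $\Theta\in\cB$. Then $H_\Theta$ is self-adjoint on $H^1$ and
\begin{equation}\label{eq:equiv}
\tfrac56\|H_0v\|\le\|H_\Theta v\|\le\tfrac76\|H_0v\|\quad(v\in H^1),\qquad
\tfrac56|H_0|\le|H_\Theta|\le\tfrac76|H_0| .
\end{equation}
For $u\in E$ and $\eta\in\R$, uniformly in $\Theta$,
\begin{equation}\label{eq:res}
\|\Lambda_\Theta^\pm u\|_E\le C\|u\|_E,\qquad
\|(H_\Theta-i\eta)^{-1}u\|_E\le\frac{C}{1+|\eta|}\|u\|_E .
\end{equation}
Finally, if $u\in E\cap\cB$ and $\Lambda^-_\Theta u=0$, then
\begin{equation}\label{eq:coer}
\langle u,H_0u\rangle\ge0\qquad\text{and}\qquad\cE(u)\ge\tfrac12\|u\|_E^2 .
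\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:hardy}, $\|V_\Theta v\|\le\frac16\|H_0v\|$. This gives the first
part of \eqref{eq:equiv} and, by the Kato--Rellich theorem, self-adjointness.
Since the square root is operator monotone, we also obtain the second part of
\eqref{eq:equiv} and $|V_\Theta|\le\frac16|H_0|$. Thus
$|H_\Theta|\ge\frac56m_b$, and the norm of $E$ is equivalent to
$\||H_\Theta|^{1/2}\cdot\|$. The spectral theorem now yields \eqref{eq:res}. If
$\Lambda^-_\Theta u=0$, then
\[
\langle u,H_0u\rangle=\langle u,|H_\Theta|u\rangle-\langle u,V_\Theta u\rangle
\ge\tfrac23\|u\|_E^2 ,
\]
and $\frac12\langle u,V_uu\rangle\ge-\frac1{12}\|u\|_E^2$ for $u\in\cB$.
\end{proof}

\begin{lem}\label{lem:P}
Let $\Psi,\Phi\in\cB$ and
$D=\Lambda^+_\Psi-\Lambda^+_\Phi=\Lambda^-_\Phi-\Lambda^-_\Psi$. For $u\in E$,
\begin{equation}\label{eq:key}
\|Du\|_E^2\le\frac{3}{10\pi}\int_\R
\big\|(V_\Psi-V_\Phi)(H_\Phi-i\eta)^{-1}u\big\|^2\,d\eta .
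\end{equation}
Moreover, both as an operator on $E$ and as an operator on $\cH$,
\begin{equation}\label{eq:lip}
\|D\|\le\frac{\|\Psi-\Phi\|}{4r}\le\frac12 .
\end{equation}
\end{lem}

\begin{proof}
For $H=H_\Psi$ or $H_\Phi$ and $v\in\cH$, the spectral theorem gives
\begin{equation}\label{eq:sq}
\int_\R\big\||H|^{1/2}(H\pm i\eta)^{-1}v\big\|^2d\eta=\pi\|v\|^2 .
\end{equation}
It also gives
$\operatorname{sgn}(H)v=\frac1\pi\lim_{L\to\infty}
\int_{-L}^L(H-i\eta)^{-1}v\,d\eta$, whence
\[
Du=\frac1{2\pi}\int_\R(H_\Psi-i\eta)^{-1}(V_\Phi-V_\Psi)
(H_\Phi-i\eta)^{-1}u\,d\eta .
\]
Take the scalar product with $|H_\Psi|^{1/2}v$, $v\in E$, and apply the
Cauchy--Schwarz inequality and \eqref{eq:sq}. This bounds
$\||H_\Psi|^{1/2}Du\|^2$ by $\frac1{4\pi}$ times the integral in
\eqref{eq:key}, and \eqref{eq:key} follows from \eqref{eq:equiv}.

Next, \eqref{eq:diff}, \eqref{eq:hardy} and \eqref{eq:equiv} give
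$\|(V_\Psi-V_\Phi)v\|\le\frac2{5r}\|\Psi-\Phi\|\,\|H_\Phi v\|$ for $v\in H^1$.
Insert this in \eqref{eq:key} and use \eqref{eq:sq} for the vector
$|H_\Phi|^{1/2}u$:
\[
\|Du\|_E^2\le\frac3{10\pi}\cdot\frac{4\|\Psi-\Phi\|^2}{25r^2}\cdot
\frac{7\pi}6\|u\|_E^2
=\frac7{125}\,\frac{\|\Psi-\Phi\|^2}{r^2}\|u\|_E^2 .
\]
Since $\frac7{125}<\frac1{16}$, this is \eqref{eq:lip} on $E$. As $D$ is
self-adjoint on $\cH$, the same bound holds on the dual of $E$, and hence on
$\cH$ by interpolation.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We begin with the symmetries. Translations preserve $\cE$ and each
$\cM(\lambda)$. A \emph{block matrix} will be an $A\times A$ matrix $B$ with
$B_{ij}=0$ whenever $i$ and $j$ belong to different species. It acts on states
by $(\Psi B)_j=\sum_i\psi_iB_{ij}$. This action commutes with every $H_\Theta$,
and $G(\Psi B)=B^*G(\Psi)B$. If $B$ is unitary, then $V_{\Psi B}=V_\Psi$, so
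$B$ preserves $\cE$ and $\cM(\one)$.

Let $\lambda\in[0,1]^A$. We say that a bounded sequence $(\Psi^k)$ in $E$ is
\emph{almost admissible for $\lambda$} if
\[
G(\Psi^k)\to\diag(\lambda)\qquad\text{and}\qquad
\|\Lambda^-_{\Psi^k}\Psi^k\|_E\to0 .
\]
The first condition gives $\|\Psi^k\|^2\to\sum_j\lambda_j<r^2$. Hence
$\Psi^k\in\cB$ for large $k$, and we discard the other terms. The following
lemma and its corollary are proved in the appendix.

\begin{lem}\label{lem:fix}
Let $\Theta\in\cB$ and $\Psi\in E\cap\cB$ satisfy $\Lambda^-_\Theta\Psi=0$.
Then there is $\Phi\in E$ with $G(\Phi)=G(\Psi)$, $\Lambda^-_\Phi\Phi=0$ and
\[
\|\Phi-\Psi\|_E\le\frac3r\|\Psi-\Theta\|\,\|\Psi\|_E,\qquad
\|\Lambda^+_\Theta(\Phi-\Psi)\|_E\le\frac1{r^2}\|\Psi-\Theta\|^2\|\Psi\|_E .
\]
\end{lem}

\begin{cor}\label{cor:fix}
If $(\Psi^k)$ is almost admissible for $\lambda$, then there are
$\Phi^k\in\cM(\lambda)$ with $\|\Phi^k-\Psi^k\|\to0$ and
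$\cE(\Phi^k)\le\cE(\Psi^k)+o(1)$. In particular,
$\liminf\cE(\Psi^k)\ge I(\lambda)$.
\end{cor}

The positive spectral subspace of $H_0$ contains a state $\Psi\in E$ with
$G(\Psi)=\diag(\lambda)$. Lemma \ref{lem:fix} with $\Theta=0$ thus shows that
$\cM(\lambda)$ is not empty. By \eqref{eq:coer}, $0\le I(\lambda)<\infty$, and
minimizing sequences are bounded in $E$.

The second ingredient is the splitting lemma.

\begin{lem}\label{lem:split}
Let $\Psi^k=\Psi+R^k$, where $R^k\wto0$ in $E$ and
$\limsup\|\Psi^k\|^2\le A$. Then
\[
G(\Psi^k)=G(\Psi)+G(R^k)+o(1),\qquad \cE(\Psi^k)=\cE(\Psi)+\cE(R^k)+o(1).
\]
Moreover, $\Lambda^-_{\Psi^k}\Psi^k\to0$ in $E$ if and only if
$\Lambda^-_\Psi\Psi=0$ and $\Lambda^-_{R^k}R^k\to0$ in $E$.
\end{lem}

\begin{proof}
The Gram matrix and the quadratic part of $\cE$ split by weak convergence. In
particular $\Psi$, $R^k$ and $\Psi^k$ lie in $\cB$ for large $k$. By Lemma
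\ref{lem:V}, the mixed terms of $V(\Psi^k,\Psi^k)\Psi^k$ tend to $0$ in $\cH$,
and so does $V_{R^k}\Psi$. Since also $\langle R^k,V_\Psi\Psi\rangle\to0$,
\[
\langle\Psi^k,V_{\Psi^k}\Psi^k\rangle
=\langle\Psi+R^k,V_\Psi\Psi+V_{R^k}R^k\rangle+o(1)
=\langle\Psi,V_\Psi\Psi\rangle+\langle R^k,V_{R^k}R^k\rangle+o(1).
\]
So the energy splits. We now claim that
\begin{equation}\label{eq:two}
(\Lambda^-_{\Psi^k}-\Lambda^-_\Psi)\Psi\to0\quad\text{and}\quad
(\Lambda^-_{\Psi^k}-\Lambda^-_{R^k})R^k\to0\qquad\text{in }E .
\end{equation}
Put $u_\eta=(H_\Psi-i\eta)^{-1}\Psi$ and $u^k_\eta=(H_{R^k}-i\eta)^{-1}R^k$. By
\eqref{eq:key} and \eqref{eq:diff}, it is enough to show that
\[
\int_\R\Big(\|V(R^k,\Psi^k+\Psi)u_\eta\|^2
+\|V(\Psi,\Psi^k+R^k)u^k_\eta\|^2\Big)d\eta\to0 .
\]
By \eqref{eq:hls} and \eqref{eq:res}, the integrand is at most
$C(1+|\eta|)^{-2}$. For fixed $\eta$ and $\varphi\in H^1$, Lemma \ref{lem:V}
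gives
\[
\langle(H_0+i\eta)\varphi,u_\eta^k\rangle
=\langle\varphi,R^k\rangle-\langle V_{R^k}\varphi,u^k_\eta\rangle\to0 .
\]
Since $H_0+i\eta$ maps $H^1$ onto $\cH$ and $(u^k_\eta)_k$ is bounded in $E$,
we get $u^k_\eta\wto0$ in $E$. Each term of the integrand therefore has one
constant factor and one weakly null factor, and it tends to $0$ by Lemma
\ref{lem:V}. Dominated convergence proves \eqref{eq:two}.

The sum of the two limits in \eqref{eq:two} reads
\[
\Lambda^-_{\Psi^k}\Psi^k-\Lambda^-_\Psi\Psi-\Lambda^-_{R^k}R^k\to0
\qquad\text{in }E,
\]
and the first limit alone gives
$\langle\Lambda^-_{\Psi^k}\Psi^k,\Psi\rangle
=\langle\Psi^k,\Lambda^-_{\Psi^k}\Psi\rangle\to\|\Lambda^-_\Psi\Psi\|^2$.
These two facts imply the stated equivalence.
\end{proof}

In the next two subsections, we assume \eqref{eq:bind} and we let $(\Psi^k)$ be
a minimizing sequence of \eqref{eq:min}.

\subsection{Dichotomy is excluded}\label{sub:dich}

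We show that if $\Psi^k\wto\Psi\ne0$ in $E$, then the convergence is strong and
$\Psi$ is a minimizer.

After applying a fixed unitary block matrix to the whole sequence, we may
assume that $G(\Psi)=\diag(\lambda)$. Let $R^k=\Psi^k-\Psi$. By Lemma
\ref{lem:split}, $G(R^k)\to\diag(\one-\lambda)$, so $\lambda\in[0,1]^A$. By the
same lemma, $\Psi\in\cM(\lambda)$ and $(R^k)$ is almost admissible for
$\one-\lambda$. Corollary \ref{cor:fix} then gives
\[
I=\cE(\Psi)+\lim\cE(R^k)\ge I(\lambda)+I(\one-\lambda).
\]
Since $\sum_j\lambda_j=\|\Psi\|^2>0$, condition \eqref{eq:bind} forces
$\lambda=\one$. Hence $\cE(\Psi)\ge I$ and $\lim\cE(R^k)\le0$. The states
$X^k=\Lambda^+_{R^k}R^k$ satisfy $\|X^k-R^k\|_E\to0$, so by \eqref{eq:coer}
\[
\tfrac12\|X^k\|_E^2\le\cE(X^k)=\cE(R^k)+o(1)\le o(1).
\]
Thus $R^k\to0$ in $E$ and $\cE(\Psi)=I$.

\subsection{Vanishing is excluded}

Suppose that $\|\Psi^k\|_q\to0$ along a subsequence, and set
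$\Theta^k=\Psi^k/\sqrt2$. By \eqref{eq:key}, \eqref{eq:hls} and \eqref{eq:res},
\[
\|\Lambda^-_{\Theta^k}\Theta^k\|_E
=\|(\Lambda^-_{\Theta^k}-\Lambda^-_{\Psi^k})\Theta^k\|_E
\le C\|\Psi^k\|_q^2\to0 .
\]
So $(\Theta^k)$ is almost admissible for $\lambda=(\frac12,\dots,\frac12)$. The
quartic terms of $\cE(\Psi^k)$ and $\cE(\Theta^k)$ tend to $0$ by
\eqref{eq:hls}, and therefore $\cE(\Theta^k)\to I/2$. Corollary \ref{cor:fix}
gives $I\ge2I(\lambda)$, which contradicts \eqref{eq:bind}.

Hence $\liminf\|\Psi^k\|_q>0$. We conclude by the usual argument of Lions
\cite{Lions}. Let $Q_y=y+[0,1]^3$ for $y\in\mathbb Z^3$. Summing the Sobolev
inequalities on these cubes, written with the Gagliardo norm of $H^{1/2}$, we
get
\[
\|u\|_q^q\le\sup_y\|u\|_{L^q(Q_y)}^{q-2}\sum_y\|u\|_{L^q(Q_y)}^2
\le C\sup_y\|u\|_{L^q(Q_y)}^{q-2}\,\|u\|_E^2 .
\]
So there are points $y^k$ with
$\liminf\|\Psi^k(\cdot+y^k)\|_{L^q(Q_0)}>0$. By Rellich's theorem, every weak
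limit point of the bounded minimizing sequence $\Psi^k(\cdot+y^k)$ is nonzero.
By Subsection \ref{sub:dich}, it is a strong limit point and a minimizer. Thus
this sequence is relatively compact in $E$, and $I$ is attained.

\subsection{Necessity of the subadditivity condition}

Assume now that $I\ge I(\lambda)+I(\one-\lambda)$ for some $\lambda\in[0,1]^A$
with $s:=\sum_j\lambda_j\in(0,A)$. Put $\theta=\max(s,A-s)<A$.

Fix $n\ge1$, and choose $\Psi\in\cM(\lambda)$ and $\Psi'\in\cM(\one-\lambda)$
with $\cE(\Psi)+\cE(\Psi')<I+\frac1n$. For a unit vector $\xi$, the translates
$R^k=\Psi'(\cdot-k\xi)$ belong to $\cM(\one-\lambda)$ and tend weakly to $0$.
By Lemma \ref{lem:split}, $(\Psi+R^k)$ is almost admissible for $\one$, and its
energy tends to $\cE(\Psi)+\cE(\Psi')$. Let $\Phi^k\in\cM(\one)$ be given by
Corollary \ref{cor:fix}.

Every ball of radius $n$ is at distance at least $\frac k2-n$ from $0$ or from
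$k\xi$. On such a ball, one of $\Psi$ and $R^k$ has $L^2$ norm $o(1)$ as
$k\to\infty$, uniformly in the center. For $k$ large enough, the state
$\Xi^n:=\Phi^k$ therefore satisfies
\[
\cE(\Xi^n)<I+\frac1n,\qquad
\sup_{y\in\R^3}\int_{B(y,n)}|\Xi^n|^2\le\theta+\frac1n .
\]
Thus $(\Xi^n)$ is a minimizing sequence. If translates of a subsequence
converged in $\cH$, the limit would have total mass $A$ and mass at most
$\theta$ in every ball, which is impossible. This completes the proof of
Theorem \ref{th:main}. \qed

\section{Minimizers solve the mean-field equations}\label{sec:EL}

We prove Theorem \ref{th:EL}. The point is that the correction of Lemma
\ref{lem:fix} affects the energy only to second order. Meng \cite{Meng} proved
an estimate of this kind for S\'er\'e's retraction.

Let $\Psi$ be a minimizer of \eqref{eq:min}, and set
$\ell(h)=\langle H_\Psi\Psi,h\rangle$ for $h\in E$, in the sense of forms. As
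$h\to0$ in $E$,
\[
\cE(\Psi+h)=\cE(\Psi)+2\Re\ell(h)+O(\|h\|_E^2).
\]
Since $\Lambda^+_\Psi\Psi=\Psi$, we also have $\ell(h)=\ell(\Lambda^+_\Psi h)$.

Let $h\in E$ be such that each $h_j$ is orthogonal to all the $\psi_i$ of the
same species. Then $\chi=\Lambda^+_\Psi h$ has the same property. For real
$t\to0$, put
\[
\Psi_t=(\Psi+t\chi)\big(1+t^2G(\chi)\big)^{-1/2}=\Psi+t\chi+O(t^2).
\]
Then $G(\Psi_t)=1$ and $\Lambda^-_\Psi\Psi_t=0$. Lemma \ref{lem:fix}, applied
to $\Psi_t$ with $\Theta=\Psi$, gives $\Phi_t\in\cM(\one)$ such that
$\Phi_t-\Psi=O(t)$ and $\Lambda^+_\Psi(\Phi_t-\Psi)=t\chi+O(t^2)$ in $E$. Hence
\[
0\le\cE(\Phi_t)-\cE(\Psi)=2t\Re\ell(h)+O(t^2).
\]
So $\Re\ell(h)=0$, and $\ell(h)=0$ because $h$ may be replaced by $ih$.

It follows that $H_\Psi\Psi=\Psi\varepsilon$ in $H^{-1/2}$, where $\varepsilon$
is the block matrix with entries $\langle\psi_i,H_{\mu,\Psi}\psi_j\rangle$ for
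$i,j$ in the species $\mu\in\{p,n\}$. This matrix is Hermitian, and it is
positive definite because $\Psi\in\cM(\one)$. By \eqref{eq:hls},
$H_0\Psi=\Psi\varepsilon-V_\Psi\Psi\in\cH$, so $\Psi\in H^1$. If $B$ is a
unitary block matrix that diagonalizes $\varepsilon$, then $\Psi B$ solves
\eqref{eq:RMF}. \qed

\appendix

\section{Proofs of Lemma \ref{lem:fix} and Corollary \ref{cor:fix}}

\begin{proof}[Proof of Lemma \ref{lem:fix}]
Let $f(t)=(1+t)(1-t^2)^{-1/2}$. Its Taylor coefficients are nonnegative and
$f'(\frac12)=4/\sqrt3<3$. For operators $D,D'$ of norm at most $\frac12$ on a
Banach space, we have $\|D^n-(D')^n\|\le n2^{1-n}\|D-D'\|$, and therefore
\begin{equation}\label{eq:f}
\|f(D)-f(D')\|\le3\|D-D'\| .
\end{equation}

Let $\Phi\in\cB$, and write $P=\Lambda^+_\Theta$, $Q=\Lambda^+_\Phi$ and
$D=Q-P$. By \eqref{eq:lip}, $f(D)$ is defined on $\cH$ and on $E$. Expanding
$D^2$ shows that it commutes with $P$ and $Q$, and that $PQP=(1-D^2)P$. If
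$u=Pu$, then $(1+D)u=Qu$, so
\begin{equation}\label{eq:iso}
f(D)u=Q(1-D^2)^{-1/2}u,\qquad Pf(D)u=(1-D^2)^{1/2}u,
\end{equation}
and $\|f(D)u\|^2=\langle u,(1-D^2)^{-1}PQPu\rangle=\|u\|^2$. Thus $f(D)$ maps
$\Ran P$ isometrically into $\Ran Q$. It acts by one and the same operator on
all the orbitals of a given species, so it preserves $G$ on $\Ran P$.

Consequently, the formula
\[
F(\Phi)=f(\Lambda^+_\Phi-\Lambda^+_\Theta)\Psi
\]
defines a map $F:\cB\to E\cap\cB$ with $G(F(\Phi))=G(\Psi)$,
$\Lambda^-_\Phi F(\Phi)=0$ and $F(\Theta)=\Psi$. By \eqref{eq:f},
\eqref{eq:lip} and $\|\Psi\|\le r$,
\[
\|F(\Phi)-F(\Phi')\|\le\frac34\|\Phi-\Phi'\|,\qquad
\|F(\Phi)-F(\Phi')\|_E\le\frac3{4r}\|\Phi-\Phi'\|\,\|\Psi\|_E .
\]
So $F$ is a contraction of the closed ball $\cB$ of $\cH$. Its fixed point
$\Phi$ lies in $E$ and satisfies $G(\Phi)=G(\Psi)$ and $\Lambda^-_\Phi\Phi=0$.

Take $\Phi'=\Theta$ in the last two inequalities. The first gives
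$\|\Phi-\Psi\|\le\frac34\|\Phi-\Theta\|$, hence
$\|\Phi-\Theta\|\le4\|\Psi-\Theta\|$. The second then gives the bound on
$\|\Phi-\Psi\|_E$. Finally, $P(\Phi-\Psi)=\big((1-D^2)^{1/2}-1\big)\Psi$ by
\eqref{eq:iso}. The binomial series and \eqref{eq:lip} show that, on $E$,
\[
\big\|(1-D^2)^{1/2}-1\big\|\le1-\big(1-\|D\|^2\big)^{1/2}\le\|D\|^2
\le r^{-2}\|\Psi-\Theta\|^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fix}]
Let $J=\{j:\lambda_j>0\}$. Write $\Lambda^+_{\Psi^k}\Psi^k=X^k+Y^k$, where
$X^k$ retains the orbitals with index in $J$ and $Y^k$ retains the others. Both
sequences are bounded in $E$ and lie in $\cB\cap\Ran\Lambda^+_{\Psi^k}$, and
$\|\Psi^k-X^k-Y^k\|_E\to0$. We have $\|Y^k\|\to0$, and hence $\|Y^k\|_q\to0$ by
interpolation between $L^2$ and $L^3$. By \eqref{eq:hls} and \eqref{eq:coer},
\[
\cE(\Psi^k)=\cE(X^k)+\langle Y^k,H_0Y^k\rangle+o(1)\ge\cE(X^k)+o(1).
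\]

Restricted to $J\times J$, the matrix $G(X^k)$ converges to the invertible
matrix $\diag(\lambda)$. For large $k$, we can thus define on $J\times J$ the
block matrix $B_k=G(X^k)^{-1/2}\diag(\lambda)^{1/2}$, which tends to the
identity. The state $X^kB_k$, whose orbitals outside $J$ are zero, lies in
$\Ran\Lambda^+_{\Psi^k}$ and has Gram matrix $\diag(\lambda)$. Moreover
$\|X^kB_k-X^k\|_E\to0$ and $\|X^kB_k-\Psi^k\|\to0$.

Lemma \ref{lem:fix}, applied to $X^kB_k$ with $\Theta=\Psi^k$, gives
$\Phi^k\in\cM(\lambda)$ with $\|\Phi^k-X^k\|_E\to0$. Hence
$\|\Phi^k-\Psi^k\|\to0$ and $\cE(\Phi^k)=\cE(X^k)+o(1)\le\cE(\Psi^k)+o(1)$.
\end{proof}

\end{document}
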